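# Probability matching to all orders for the profile sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Kosorok showed that a credible bound from the semiparametric profile sampler lies within $O_P(n^{-1})$ of an exact confidence bound. For every $k$ we construct a data-dependent prior, on the parameter of interest alone, whose credible bounds have coverage error $O(n^{-k/2})$ and lie within a nonrandom $O(n^{-(k+1)/2})$ of exact bounds. For fixed priors we find the leading coverage error and show that the order $n^{-1}$ is sharp. The hypotheses are verified for the Cox and proportional odds models with random right censoring. The result for exact posterior quantiles uses one continuous covariate. The result for quantiles of a finite posterior sample allows any bounded nondegenerate covariates.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ in a semiparametric model with scalar parameter $\theta$, true value $\theta_0$, and nuisance parameter $\eta$. The profile sampler [12] draws from the posterior density proportional to $pl_n(\theta)\rho(\theta)$, where $pl_n$ is the profile likelihood and $\rho$ is a prior. Let $F_n$ be the posterior distribution function and $\tau_{n\alpha}$ its $\alpha$-quantile.

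**Previous results.** The main theorem of Cheng and Kosorok [6, Theorem 3] places $\tau_{n\alpha}$ within $O_P(n^{-1})$ of an exact confidence bound when $\eta$ is estimable at rate $\sqrt n$. Their sequel [7] treats slower nuisance rates, and Yang, Cheng and Dunson [18] treat fully Bayesian posteriors. Neither improves the order $n^{-1}$. These are statements in probability about bounds that depend on $P$, and they give no rate for the coverage error. The paper [6] leaves open both objective priors and inference of third or higher order.

More is known in special models.

- For Cox regression, Gu [8] obtained a one-term Edgeworth expansion, and Bartlett-type corrections are given in [9, 16]. Pierce and Bellio [15] obtain third-order accuracy when the censoring is of progressive Type II.
- For the empirical likelihood of a mean, Mukerjee [13] obtains coverage error $O(n^{-3/2})$ with a data-dependent log-quadratic prior. Our priors extend that form.
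- For general symmetric statistics, two-term Edgeworth expansions are given in [4].

**What is new.** Theorem 1 gives probability matching of every order. I know of no earlier result of this kind for a semiparametric profile likelihood, including the Cox partial likelihood. Theorem 2 gives a semiparametric version of the Welch–Peers equation [17]. Theorem 3 verifies the hypotheses for the two survival models of [6], and shows that no fixed smooth prior can replace the data-dependent one.

Our general hypotheses require more smoothness than those of [6]. They do not cover the case-control example of [6], whose scores are unbounded, or the slow-rate models of [7].

## 2. Assumptions and results

"W.o.p." means with probability $1-O(n^{-B})$ for every $B$. We write $\mathbb P_n$ for the empirical measure, $z_\alpha=\Phi^{-1}(\alpha)$, and $H_j$ for the Hermite polynomials, defined by $e^{zx-z^2/2}=\sum_j H_j(x)z^j/j!$. Positive constants $c,C$ may change from line to line.

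### 2.1 Smooth functionals

Let $\mathcal M$ be the set of measures of mass less than 2 on the sample space $\mathcal X$. Call $T(v,Q)$, with $v\in\mathbb R^d$ and $Q\in\mathcal M$, *smooth* if it has jointly measurable *kernels* $T_j(v,Q;x_1,\dots,x_j)$, with $T_0=T$, satisfying two conditions:

- Each $v$-derivative $\partial_v^aT_j$, of any order $|a|\ge0$, exists and is bounded.
- Along segments $Q_s=Q+s(Q'-Q)$,
$$\frac{d}{ds}\partial_v^aT_j(v,Q_s;x)=\int \partial_v^aT_{j+1}(v,Q_s;x,y)\,d(Q'-Q)(y).$$

Thus $T_j$ is the mixed derivative of $T$ with respect to masses added at $x_1,\dots,x_j$.

A *neighbourhood* of $P$ is a set $\{Q:\max_i|T^i(Q)-T^i(P)|<c\}$ defined by finitely many smooth functionals $T^i$. We say $T$ is *smooth near* $(v_0,P)$ if the conditions above hold on a product of neighbourhoods. Multiplying by a $C^\infty$ cutoff in $v$ and the $T^i$ then gives a smooth function that agrees with $T$ on a smaller product.

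### 2.2 Assumptions

Let $\theta_0$ be interior to a compact interval $\Theta$. Primes on $m$ and the functions built from it denote $\theta$-derivatives.

**(A1)** There is a function $m(\theta,Q)$, smooth near $(\theta_0,P)$, such that for $\theta$ near $\theta_0$ and finitely supported $Q$ near $P$,
$$\sup_\eta\int\log\mathrm{lik}(\theta,\eta)\,dQ=m(\theta,Q)+\text{a term free of }\theta .$$
Moreover $m'(\theta_0,P)=0$ and $I:=-m''(\theta_0,P)>0$.

**(A2)** For each $d>0$ there is $c>0$ such that w.o.p.
$$\sup_{|\theta-\theta_0|>d}\log pl_n(\theta)\le\log pl_n(\theta_0)-cn .$$

Let $\vartheta(Q)$ be the root of $m'(\cdot,Q)$ near $\theta_0$, and let $I(Q)=-m''(\vartheta(Q),Q)$. W.o.p. the maximum likelihood estimator is $\hat\theta=\vartheta(\mathbb P_n)$. Put $\hat I=I(\mathbb P_n)$.

**(A3)** There are probability measures $Q^\nu\to P$ in total variation, with $\vartheta(Q^\nu)\ne\theta_0$, such that
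$$\log\frac{dQ^\nu}{dP}=m_1(\vartheta(Q^\nu),Q^\nu;\cdot)-m_1(\theta_0,Q^\nu;\cdot).$$

The right side is the fitted log-likelihood ratio. So (A3) asks for nearby members of the model whose best fit subject to $\theta=\theta_0$ is $P$.

Let $\tilde\ell$ be $m_1'(\theta_0,P;\cdot)$ centred under $P$. This is the efficient score. Some statements use one of two further conditions.

**(Cr)** $\limsup_{|t|\to\infty}|Pe^{it\tilde\ell}|<1$.

**(D)** The sample space is $\mathcal U\times\mathcal V$ with $\mathcal U$ an interval, and every kernel $\partial_\theta^am_j(\theta_0,P;\cdot)$ has bounded derivatives of all orders in the $\mathcal U$-coordinates. There are an open interval $U$ and a nonzero measure $\mu$ such that $P\ge\mathrm{Leb}_U\otimes\mu$ and $\inf_{u\in U}|\partial_u\tilde\ell(u,v)|\ge c$ for $\mu$-almost every $v$.

Under (D) the law of $\tilde\ell$ has an absolutely continuous component, so (Cr) holds.

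### 2.3 Results

Fix a density $\rho$ on $\Theta$ that is positive and $C^\infty$ near $\theta_0$. Let $J_l=\{j:1\le j\le l,\ l-j\text{ even}\}$. Our priors on $\Theta$ are
$$\rho_{n,k}(\theta)\propto\rho(\theta)\exp\Big\{\sum_{l=1}^{k-1}n^{-l/2}\sum_{j\in J_l}b_{l,j}(\mathbb P_n)\,H_j\big((n\hat I)^{1/2}(\theta-\hat\theta)\big)\Big\}.\tag{1}$$
The exponent is a polynomial in $\theta$ of degree at most $k-1$. Since $j\le l$, its coefficients converge in probability to constants.

The $b_{l,j}$ are defined by the recursion (9)–(10). They require no knowledge of $P$. They are finite expressions in the derivatives of $\log\rho$ at $\hat\theta$ and the derivatives of the weighted profile log-likelihood
$$(\theta,p_1,\dots,p_n)\mapsto\sup_\eta\sum_i p_i\log\mathrm{lik}(\theta,\eta)(X_i)$$
at $(\hat\theta,1/n,\dots,1/n)$. These derivatives and the posterior exist w.o.p., and any convention may be used otherwise.

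Let $d_{n\alpha}$ be the $\alpha$-quantile of $\theta_0-\tau_{n\alpha}$ under repeated sampling. It is nonrandom, and $\tau_{n\alpha}+d_{n\alpha}$ is an exact level-$\alpha$ upper bound, with randomization at the endpoint if there is an atom.

**Theorem 1.** *Assume (A1)–(A3). Fix $k\ge1$ and $\zeta\in(0,1/2)$, and use the prior $\rho_{n,k}$.*

*(a) Under (D),*
$$\sup_{0<\alpha<1}|\Pr(\theta_0\le\tau_{n\alpha})-\alpha|=O(n^{-k/2}),$$
*and $d_{n\alpha}=O(n^{-(k+1)/2})$ for each $\alpha$. Under (Cr) alone, the supremum is $O(n^{-k/2}+n^{-1+\zeta})$.*

*(b) Let $\theta_{(1)}\le\dots\le\theta_{(M)}$ be the ordered values of $M$ independent posterior draws. Then*
$$\max_{i\le M}\Big|\Pr(\theta_0\le\theta_{(i)})-\frac{i}{M+1}\Big|=O(n^{-k/2}).$$
*This holds uniformly for $M\le n^{1-\zeta}$ with no further condition, for $M\le n^{2-\zeta}$ under (Cr), and for all $M$ under (D).*

The case $k=1$ has the order obtained in [6].

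For the next theorem define, with everything evaluated at $(\theta_0,P)$,
$$\lambda=-\frac{m'''+P(\tilde\ell\,m_1'')}{2I}-\frac12\Big\{\int m_2'(x,x)\,dP(x)-\iint m_2'\,dP\,dP\Big\}.$$

**Theorem 2.** *Assume (A1)–(A3) and (Cr), and use the fixed prior $\rho$. For every $\zeta>0$, uniformly in $\alpha$,*
$$\Pr(\theta_0\le\tau_{n\alpha})=\alpha+\frac{\phi(z_\alpha)}{\sqrt{nI}}\{(\log\rho)'(\theta_0)-\lambda\}+O(n^{-1+\zeta}).$$
*Under (D) the remainder is $O(n^{-1})$. For each $\alpha$, $nd_{n\alpha}\to\{\lambda-(\log\rho)'(\theta_0)\}/I$.*

The leading term cancels for equal-tailed intervals. Without a nuisance parameter, the equation $(\log\rho)'=\lambda$ gives Jeffreys' prior.

**Survival models.** Fix $\gamma\in[0,1]$. Let $G(x)=\gamma^{-1}\log(1+\gamma x)$, with $G(x)=x$ if $\gamma=0$. The failure time $T^*$ satisfies
$$\Pr(T^*>t\mid Z)=\exp\{-G(e^{\beta^\top Z}\eta(t))\}.$$
We observe $Y=\min(T^*,C^*)$, $\Delta=1\{T^*\le C^*\}$ and $Z\in\mathbb R^p$. The log-likelihood is
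$$\Delta\log\eta\{y\}+\Delta\beta^\top z-G(e^{\beta^\top z}\eta(y))-\gamma\Delta G(e^{\beta^\top z}\eta(y-)).$$
For $\gamma=0$ and $\gamma=1$ these are the Cox and proportional odds likelihoods of [6]. Take $\theta=\beta_1$, and profile out $\eta$ and the other coefficients. With the study ending at time 1, assume:

**(S)** $Z$ is bounded with nonsingular covariance. The times $T^*$ and $C^*$ are independent given $Z$. Also $C^*\le1$ and $\Pr(C^*=1\mid Z)>0$ a.s. The true $\eta_0$ is continuous, with $\eta_0(0)=0$ and $\Lambda:=\eta_0(1)\in(0,\infty)$.

**Theorem 3.** *(a) Condition (S) implies (A1)–(A3) and (Cr).*

*(b) Suppose also that, given $C^*=1$ and the other covariates, some $Z_j$ has a conditional density that is bounded away from zero on some interval. If $j=1$ or $\beta_{0j}\neq0$, then (D) holds.*

*(c) Let $\gamma=0$, $p=1$, $\theta_0=0$ and $C^*\equiv1$. If $Z$ has variance $\sigma^2$ and third central moment $\mu_3$, then*
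$$\lambda=\frac{\mu_3}{2\sigma^2}\,\frac{\Lambda}{e^\Lambda-1}.$$

If $\mu_3\ne0$, this is strictly monotone in $\Lambda$. Hence any fixed smooth prior has coverage error of exact order $n^{-1/2}$, and $d_{n\alpha}$ of exact order $n^{-1}$, for all but at most one value of $\Lambda$.

## 3. Calculus of smooth functionals

Expansions of the following type appear in [5]. We include a proof.

**Lemma 1.** *Let $T$ be smooth, and let the sample come from any probability measure $Q$. For all $N$ and $p$, with constants depending only on $N$, $p$ and the bounds on the kernels,*
$$\Big\|T(\mathbb P_n)-\sum_{j<N}\frac1{j!}\int T_j(Q)\,d(\mathbb P_n-Q)^{j}\Big\|_p\le Cn^{-N/2},\tag{2}$$
$$E_QT(\mathbb P_n)=\sum_{i<N}n^{-i}\mathcal E_iT(Q)+O(n^{-N}).\tag{3}$$
*Here $\mathcal E_iT(Q)$ is a universal linear combination of integrals of the kernels $T_j(Q)$, $j\le2i$, with some arguments identified, against powers of $Q$. In particular $\mathcal E_0T=T$ and*
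$$\mathcal E_1T=\tfrac12\Big\{\int T_2(x,x)\,dQ-\iint T_2\,dQ\,dQ\Big\}.$$

*Proof.* Let $A(Q';x)$, $x\in\mathcal X^q$, be smooth in $Q'$ uniformly in $x$. Then
$$E\int A(\mathbb P_n;x)\,d(\mathbb P_n-Q)^q=n^{-q}\sum_{i_1,\dots,i_q}E\int A(\mathbb P_n;x)\prod_{b=1}^q(\delta_{X_{i_b}}-Q)(dx_b).$$
Consider a tuple in which exactly $u$ indices occur once. Delete any nonempty subset of those $u$ observations from the first argument of $A$. The expectation then vanishes, by independence.

We may therefore replace $A(\mathbb P_n;x)$ by its $u$-fold difference under these deletions, which is $O(n^{-u})$. There are $O(n^{(q+u)/2})$ such tuples, so the whole expression is $O(n^{-q/2})$.

For even $p$, apply this with $q=Np$ and $A$ the $p$-fold tensor power of $T_N(Q+s(Q'-Q);\cdot)$. Taylor's formula with integral remainder gives (2).

For fixed bounded $f$, only tuples without singletons contribute to $E\int f\,d(\mathbb P_n-Q)^j$. Grouping them by their pattern of equalities gives a polynomial in $1/n$ whose powers are at least $j/2$. Now (2), with $2N$ in place of $N$, gives (3). ∎

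By (2) and Markov's inequality, $|T(\mathbb P_n)-T(P)|\le n^{-1/4}$ w.o.p. In particular $\mathbb P_n$ lies in any given neighbourhood of $P$ w.o.p.

**Closure.** Smoothness near the base point is preserved by:

- composition with $C^\infty$ functions;
- substitution of smooth functionals for Euclidean arguments;
- differentiation and integration in Euclidean arguments;
- the operators $\mathcal E_i$.

These follow from the chain and product rules. Smoothness is also preserved by solving $A(v,Q)=0$ when $A=0$ and $\partial_vA$ is nonsingular at the base point. Indeed, the contraction principle gives a measurable solution on a neighbourhood. Its first kernel is $-(\partial_vA)^{-1}A_1$, and the higher kernels follow by induction.

In every use below, the new kernels at the base point are sums of products of old kernels at that point, with some arguments identified or integrated against $P$. So these operations also preserve the differentiability in (D).

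## 4. A pivot for the posterior

Call a prior *admissible* if it is proportional to $e^{a(\theta,\mathbb P_n,1/n)}$, where $a(\theta,Q,\varepsilon)-\log\rho(\theta)$ is a polynomial in $(\theta,\varepsilon)$ with coefficients smooth near $P$. Sections 4–6 concern an arbitrary admissible prior. We use an all-orders version of the modified signed root [1, 2].

With $\vartheta=\vartheta(Q)$, put
$$r(\theta,Q)=(\theta-\vartheta)\Big\{-2\int_0^1(1-s)\,m''(\vartheta+s(\theta-\vartheta),Q)\,ds\Big\}^{1/2}.$$
This function is smooth near $(\theta_0,P)$. It satisfies $r^2/2=m(\vartheta,Q)-m(\theta,Q)$ and $r'(\vartheta,Q)=I(Q)^{1/2}$. The centred first kernel of $r(\theta_0,\cdot)$ at $P$ is $\psi=-\tilde\ell/\sqrt I$.

There are unique formal series $h=\sum_i\varepsilon^ih^{(i)}(\theta,Q)$ and $\kappa=\sum_i\varepsilon^i\kappa^{(i)}(Q)$, with coefficients smooth near $(\theta_0,P)$, such that
$$\log(r'+\varepsilon h')-rh-\tfrac12\varepsilon h^2=a+\kappa.\tag{4}$$
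To see this, note that the coefficient of $\varepsilon^i$ reads $rh^{(i)}=f^{(i)}-\kappa^{(i)}$, where $f^{(i)}$ is determined by $r$, $a$ and the earlier coefficients. We must take $\kappa^{(i)}=f^{(i)}(\vartheta(Q),Q)$. Division by $r$ then preserves smoothness, because
$$f(\theta)-f(\vartheta)=(\theta-\vartheta)\int_0^1f'(\vartheta+s(\theta-\vartheta))\,ds.$$

Fix $N=k+2$ and truncate $h$ and $\kappa$ to the terms with $i<N$. Extend $r(\theta_0,\cdot)$ and the $h^{(i)}(\theta_0,\cdot)$ to smooth functionals on $\mathcal M$. Set
$$w=r+\varepsilon h,\qquad W=\sqrt n\,w(\theta_0,\mathbb P_n,1/n).$$

**Lemma 2.** *For some $d>0$, w.o.p.*
$$\sup_{|\theta-\theta_0|\le d}\big|F_n(\theta)-\Phi\big(\sqrt n\,w(\theta,\mathbb P_n,1/n)\big)\big|\le Cn^{-N}.$$

*Proof.* By (4), w.o.p. and uniformly on this interval,
$$\frac{pl_n(\theta)}{pl_n(\hat\theta)}\,e^{a}=e^{-\kappa}\,e^{-nw^2/2}\,w'\,\{1+O(n^{-N})\}.$$
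Here $\kappa$ is bounded and free of $\theta$. Also $w'\ge c$ and $\pm w(\theta_0\pm d)\ge c$. The integral over the interval is therefore of order $n^{-1/2}$.

By (A2) and the boundedness of $a-\log\rho$ on $\Theta$, the left side has integral $O(e^{-cn})$ over the rest of $\Theta$. Integrating and normalizing proves the lemma. ∎

## 5. The Laplace transform of the pivot

For a general statistic, the $n^{-l/2}$ term of the Edgeworth density has degree up to $3l$. We show that for $W$ it has degree at most $l$. This is why a prior with bounded coefficients can remove it. Mykland [14] connected the corresponding property of parametric signed roots with large deviations. Here we derive it from (A3) by exponential tilting.

**Proposition 3.** *We have $P\psi^2=1$. There are constants $c_{l,j}$, for $l\ge1$ and $j\in J_l$, with the following property. For any $A,B>0$ and all sufficiently large $L$,*
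$$Ee^{zW}=e^{z^2/2}\Big\{1+\sum_{l=1}^{L-1}n^{-l/2}\sum_{j\in J_l}c_{l,j}z^j\Big\}+O(n^{-B})\tag{5}$$
*uniformly over complex $|z|\le A\sqrt{\log n}$.*

*Proof.* **Step 1: the tilted measures.** Let $T=r(\theta_0,\cdot)$. For bounded $f$ let $dP_f=e^fdP/Pe^f$. For small real $s$, the map $f\mapsto sT_1(P_f;\cdot)$ is a $C^\infty$ contraction of the unit ball in the supremum norm. Its unique fixed point $f_s$ is $C^\infty$ in $s$. Put
$$Q_s=P_{f_s},\qquad q_s=\frac{dQ_s}{dP},\qquad K(s)=sT(Q_s)-\int\log q_s\,dQ_s.$$
Since $\log q_s-sT_1(Q_s;\cdot)$ is constant in $x$, differentiation gives $K'(s)=T(Q_s)$. Also $K(0)=0$ and $K''(0)=P\psi^2$.

Near $P$ we have $T^2/2=m(\vartheta(Q),Q)-m(\theta_0,Q)$. Taking first kernels, and using $m'(\vartheta(Q),Q)=0$, gives
$$T(Q)\,T_1(Q;\cdot)=m_1(\vartheta(Q),Q;\cdot)-m_1(\theta_0,Q;\cdot).$$
Put $s_\nu=T(Q^\nu)$. These numbers are nonzero and tend to zero. By (A3), $s_\nu T_1(Q^\nu;\cdot)$ is the fixed point for $s=s_\nu$. So $Q^\nu=Q_{s_\nu}$ and $K'(s_\nu)=s_\nu$.

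A $C^\infty$ function whose zeros accumulate at 0 vanishes there to infinite order. Therefore
$$K(s)=s^2/2+O(|s|^L)\quad\text{for every }L.\tag{6}$$
In particular $P\psi^2=1$.

**Step 2: real arguments.** Let $t$ be real with $|t|\le A\sqrt{\log n}$, and let $s=t/\sqrt n$. Define
$$D_s(Q)=T(Q)-T(Q_s)-\int T_1(Q_s)\,d(Q-Q_s),\qquad V=nD_s(\mathbb P_n)+h(\theta_0,\mathbb P_n,1/n).$$
Changing the sampling law from $P$ to $Q_s$ gives the identity
$$E_Pe^{tW}=e^{nK(s)}\,E_{Q_s}e^{sV}.$$

By (2), every moment of $V$ under $Q_s$ is bounded uniformly in $n$ and small $s$. Changing one observation changes $V$ by $O(1)$. So the bounded differences inequality gives $E_{Q_s}e^{2|sV|}\le Ce^{Ct^2}$. By Taylor's formula and Cauchy–Schwarz,
$$\Big|E_{Q_s}e^{sV}-\sum_{p<L}\frac{s^p}{p!}E_{Q_s}V^p\Big|\le C_L|s|^Le^{Ct^2}.$$

Expand $V^p$ binomially. All kernels of $D_s^bh^{p-b}$ of order less than $2b$ vanish at $Q_s$, so $\mathcal E_i(D_s^bh^{p-b})(Q_s)=0$ for $i<b$. Hence (3) gives
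$$E_{Q_s}V^p=\sum_{0\le i<L}v_{p,i}(s)\,n^{-i}+O(n^{-L}),$$
with no positive powers of $n$. The functions $v_{p,i}$ are $C^\infty$, because $Q_s$ is $C^\infty$ in total variation.

Expand the $v_{p,i}$ at $s=0$. Apart from the term 1 coming from $p=0$, every resulting monomial has the form
$$s^jn^{-i}=t^jn^{-(j+2i)/2},\qquad j\ge1,\ i\ge0.$$
Its total coefficient defines $c_{j+2i,j}$.

Let $R_L(z)$ be the remainder in (5). Using (6), and absorbing powers of $t$ into the exponential, we obtain
$$|R_L(t)|\le C_Ln^{-L/2}e^{Ct^2},$$
where $C$ does not depend on $L$.

**Step 3: complex arguments.** The function $R_L$ is entire. The bounded differences inequality for $W$ gives $|R_L(z)|\le C_Le^{C|z|^2}$.

Put $R=A\sqrt{\log n}$. Apply the two-constants theorem in the disc $|z|<2R$ slit along $[-R,R]$. On $|z|\le R$ the harmonic measure of the slit is at least an absolute constant $\omega_0>0$. Therefore
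$$\sup_{|z|\le R}|R_L(z)|\le C_L\,n^{4CA^2-\omega_0L/2}.$$
Taking $L$ large proves (5). ∎

## 6. The coverage expansion

We use three frequency ranges:

- in general, $t_n=c\sqrt n$ for a small $c$;
- under (Cr), $t_n=n^{1-\zeta}$ for any fixed $\zeta\in(0,1/2)$;
- under (D), $t_n$ is any fixed power of $n$.

**Lemma 4.** *For every $B$ there is $A$ such that $|Ee^{itW}|=O(n^{-B})$ uniformly for $A\sqrt{\log n}\le|t|\le t_n$.*

*Proof.* By (2), for a large fixed $d$ we may replace $W$ by its Taylor polynomial
$$\tilde W=\sqrt n\sum_{j\le d}\int f_j\,d(\mathbb P_n-P)^j,$$
since then $t_nE|W-\tilde W|=O(n^{-B})$. The symmetric functions $f_j$ are bounded uniformly in $n$. Up to an additive constant, $f_1=\psi+O(1/n)$.

For $q\le n$, write $\mathbb P_n-P=\nu+\bar\nu$ with $\nu=n^{-1}\sum_{i\le q}(\delta_{X_i}-P)$. Counting tuples without singletons in an even moment gives
$$\Big\|\int f\,d\nu^a\,d\bar\nu^{\,b}\Big\|_p\le C\|f\|_\infty(\sqrt q/n)^an^{-b/2}.\tag{7}$$

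**The first two ranges.** We use the blocking method familiar from $U$-statistics [3]. Write
$$\tilde W=n^{-1/2}\sum_{i\le q}\psi(X_i)+S+R,$$
where $S$ collects the terms free of $\nu$. By (7), $\|R\|_p\le C\sqrt q/n$.

Expand $e^{itR}$ to order $L$. For $l<L$, the power $R^l$ is a sum of terms that each involve at most $dL$ observations. Their supremum norms sum to $O(n^{l/2})$. In each term, integrate out those of $X_1,\dots,X_q$ that it does not involve. With $\chi(u)=Pe^{iu\psi}$ and $|t|\le n$, this gives
$$|Ee^{it\tilde W}|\le Cn^{2L}|\chi(t/\sqrt n)|^{q-dL}+C(|t|\sqrt q/n)^L.$$

For $|t|\le c\sqrt n$ we have $|\chi(t/\sqrt n)|\le e^{-t^2/(4n)}$. Take $q=\min\{n,\lceil n(\log n)^2/t^2\rceil\}$. The bound becomes
$$Cn^{2L}e^{-\min(t^2,\log^2n)/8}+C(n^{-1/2}\log n)^L.$$
Choose $L$ large, and then $A$ large.

Under (Cr), $\sup_{|u|\ge c}|\chi(u)|<1$. Taking $q=\lceil\log^2n\rceil$ and $L$ large covers $c\sqrt n\le|t|\le n^{1-\zeta}$.

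**The third range.** Under (D) it remains to treat $n^{3/4}\le|t|\le t_n$. Write $P$ as a mixture with one component of the following form: $u$ has a $C^\infty$ density $g$ compactly supported in $U$, and is independent of $v\sim\mu/\mu(\mathcal V)$.

W.o.p. one of the first $q=\lceil\log^2n\rceil$ observations comes from this component. Let $(u,v)$ be the first such observation, and condition on everything except $u$.

By the closure remarks in Section 3, the $f_j$ have bounded derivatives in the $\mathcal U$-coordinates. Each observation has mass $1/n$. So all derivatives of positive order of $\varphi(u):=\sqrt n\,\tilde W$ are bounded by constants. Moreover
$$\varphi'(u)=\partial_u\psi(u,v)+\sum_{j=2}^d j\int\partial_uf_j((u,v),\cdot)\,d\bar\nu^{\,j-1}+O(q/n).$$
The sum is Lipschitz in $u$ with a nonrandom constant. For each $u$ it is $O(n^{-1/2})$ in every $L^p$, by (7). Using a finite grid, we get $\inf_U|\varphi'|\ge c$ w.o.p.

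On that event, $L$ integrations by parts give
$$\Big|\int e^{it\varphi(u)/\sqrt n}g(u)\,du\Big|\le C(\sqrt n/|t|)^L\le Cn^{-L/4}.\qquad∎$$

Define
$$\Psi_{n,k}(x)=\Phi(x)-\phi(x)\sum_{l=1}^{k-1}n^{-l/2}\sum_{j\in J_l}c_{l,j}H_{j-1}(x).$$
Let $\xi_{(1)}\le\dots\le\xi_{(M)}$ be the order statistics of $M$ standard normal variables independent of the data.

**Proposition 5.** *(i) Uniformly in $\alpha$,*
$$\Pr(\theta_0\le\tau_{n\alpha})=\Psi_{n,k}(z_\alpha)+O(n^{-k/2}+t_n^{-1}).$$

*(ii) For fixed $\alpha$ and nonrandom $s_n=O(1/n)$,*
$$\Pr(\theta_0\le\tau_{n\alpha}+s_n)=\Psi_{n,k}(z_\alpha)+\phi(z_\alpha)\sqrt{nI}\,s_n\{1+o(1)\}+O(n^{-k/2}+t_n^{-1}).$$

*(iii) For any $c>0$, uniformly in $i\le M\le\min(n^2,t_n^2n^{-c})$,*
$$\Pr(\theta_0\le\theta_{(i)})=E\Psi_{n,k}(\xi_{(i)})+O(n^{-k/2}).$$

*Proof.* The Fourier–Stieltjes transform $\hat\Psi_{n,L}(t)$ is the main term of (5) at $z=it$. It is bounded by $C_Le^{-t^2/4}$. Given $B$, choose $A\ge2\sqrt B$ by Lemma 4, and then $L\ge k$ by Proposition 3. We obtain
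$$|Ee^{itW}-\hat\Psi_{n,L}(t)|\le Cn^{-B}\min(1,|t|),\qquad |t|\le t_n.\tag{8}$$
The factor $|t|$ comes from Schwarz's lemma, since $R_L(0)=0$.

We have $\|\Psi_{n,L}-\Psi_{n,k}\|_\infty=O(n^{-k/2})$. So Esseen's smoothing inequality gives
$$\sup_x|\Pr(W\le x)-\Psi_{n,k}(x)|=O(n^{-k/2}+t_n^{-1}).$$

(i) The event $\{\theta_0\le\tau_{n\alpha}\}$ lies between $\{F_n(\theta_0)<\alpha\}$ and $\{F_n(\theta_0)\le\alpha\}$. The function $\Psi_{n,k}\circ\Phi^{-1}$ is uniformly Hölder of order $1/2$, because its derivative is bounded in $L^2(0,1)$. Now apply Lemma 2.

(ii) Repeat this argument at $\theta_0-s_n$. W.o.p.,
$$\sqrt n\,w(\theta_0-s_n,\mathbb P_n,1/n)=W-\sqrt{nI}\,s_n\{1+O(n^{-1/4})\}.$$

(iii) We may take $\theta_{(i)}=\tau_{n,\Phi(\xi_{(i)})}$. The density of $\Phi(\xi_{(i)})$ is at most $M\le n^2$. So Lemma 2 gives
$$\Pr(\theta_0\le\theta_{(i)})=\Pr(W\le\xi_{(i)})+O(n^{2-N}).$$
The mean $\bar\xi\sim N(0,1/M)$ is independent of $\xi_{(i)}-\bar\xi$. Hence $|Ee^{it\xi_{(i)}}|\le e^{-t^2/(2M)}$. By Fourier inversion,
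$$|\Pr(W\le\xi_{(i)})-E\Psi_{n,L}(\xi_{(i)})|\le\int\frac{|Ee^{itW}-\hat\Psi_{n,L}(t)|}{|t|}\,e^{-t^2/(2M)}\,dt.$$
The range $|t|\le t_n$ contributes $O(n^{-B}\log n)$ by (8). The rest is smaller than every power of $n$. ∎

## 7. Proofs of Theorems 1 and 2

### Construction of the prior

Multiply (5) by $e^{-z^2/2}$ and apply Cauchy's formula on $|z|=1$. This shows that $c_{l,j}$ is the coefficient of $n^{-l/2}$ in the asymptotic expansion of $EH_j(W)/j!$.

Let $H_j(x,\varepsilon)=\varepsilon^{j/2}H_j(x/\sqrt\varepsilon)$, a polynomial in $(x,\varepsilon)$. Write $[\varepsilon^q]$ for the coefficient of $\varepsilon^q$. For an admissible log-prior $a$, with its function $w$, define for $j\in J_l$
$$C_{l,j}[a](Q)=\frac1{j!}\,[\varepsilon^{(l+j)/2}]\sum_{i\ge0}\varepsilon^i\,\mathcal E_i\big\{H_j(w(\theta,\cdot,\varepsilon),\varepsilon)\big\}(Q)\,\Big|_{\theta=\vartheta(Q)}.\tag{9}$$
The operators $\mathcal E_i$ act with $\theta$ held fixed.

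This is a finite expression. It is smooth near $P$, and it does not depend on the truncation order once $N\ge l$. By (3), $c_{l,j}=C_{l,j}[a](P)$. At $Q=\mathbb P_n$ all its integrals are sums over the data, so it has the form described after (1).

Starting from $a_1=\log\rho$, define
$$b_{l,j}=C_{l,j}[a_l],\qquad a_{l+1}=a_l+\sum_{j\in J_l}\varepsilon^{(l-j)/2}\,b_{l,j}(Q)\,H_j\big(I(Q)^{1/2}(\theta-\vartheta(Q)),\varepsilon\big).\tag{10}$$
Each $a_l$ is admissible, and $a_k$ gives the prior (1).

**Lemma 6.** *For $l\le k$, the log-prior $a_l$ has $c_{l',j}=0$ for all $l'<l$ and $j\in J_{l'}$.*

*Proof.* We use induction on $l$. The case $l=1$ is empty. Let $h,W$ correspond to $a_l$, let $h^+,W^+$ correspond to $a_{l+1}$, and put $g=h^+-h$.

Fix $Q$ and use $r$ as the coordinate in place of $\theta$. Subtracting the two equations (4) gives
$$\log\Big(1+\frac{\varepsilon\,\partial_rg}{1+\varepsilon\,\partial_rh}\Big)-rg-\frac\varepsilon2(h+h^+)g=a_{l+1}-a_l+\kappa^+-\kappa .$$
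Take formal Taylor series in $(r,\varepsilon)$, giving $r$ weight 1 and $\varepsilon$ weight 2.

If $g_*$ is the nonzero part of $g$ of lowest weight, the left side is $(\varepsilon\partial_r-r)g_*$ plus terms of higher weight. The operator $\varepsilon\partial_r-r$ raises the degree in $r$. So it sends no nonzero polynomial to a function of $\varepsilon$ alone.

Since $I(Q)^{1/2}(\theta-\vartheta)=r+O(r^2)$, the right side is
$$\sum_{j\in J_l}\varepsilon^{(l-j)/2}b_{l,j}H_j(r,\varepsilon)$$
plus terms of weight above $l$ and a series in $\varepsilon$ alone. The Hermite recursion reads $(r-\varepsilon\partial_r)H_{j-1}(r,\varepsilon)=H_j(r,\varepsilon)$. It follows that
$$g=-\sum_{j\in J_l}\varepsilon^{(l-j)/2}b_{l,j}H_{j-1}(r,\varepsilon)+\text{terms of weight at least }l.$$

For the truncated series, Taylor's theorem bounds the last terms by $C(|r|^l+\varepsilon^{l/2})$, uniformly near $(\theta_0,P)$. With $R_n=\sqrt n\,r(\theta_0,\mathbb P_n)$, we therefore have w.o.p.
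$$W^+-W=-n^{-l/2}\sum_{j\in J_l}b_{l,j}(\mathbb P_n)H_{j-1}(R_n)+O\big(n^{-(l+1)/2}(1+|R_n|^l)\big).$$

The variables $R_n,W,W^+$ are bounded by $C\sqrt n$, so the exceptional event does not affect moment expansions. They differ by $O(n^{-1/2})$ and converge to $N(0,1)$ with all moments. Using $H_j'=jH_{j-1}$ and Hermite orthogonality, we get
$$\frac{EH_j(W^+)-EH_j(W)}{j!}=-n^{-l/2}\,b_{l,j}(P)+o(n^{-l/2}),$$
where $b_{l,j}=0$ for $j\notin J_l$. Since $b_{l,j}(P)=c_{l,j}$, the coefficients of order $l$ are cancelled. Those of lower order remain zero. ∎

### Proof of Theorem 1

By Lemma 6, $\Psi_{n,k}=\Phi$ for the prior $\rho_{n,k}$. The coverage bounds in (a) follow from Proposition 5(i), with $t_n=n^k$ under (D) and $t_n=n^{1-\zeta}$ under (Cr).

Under (D), take $s_n=\pm Cn^{-(k+1)/2}$ in Proposition 5(ii). For large $C$ the two coverage probabilities lie on opposite sides of $\alpha$. Hence $|d_{n\alpha}|\le Cn^{-(k+1)/2}$.

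For (b), note that $E\Phi(\xi_{(i)})=i/(M+1)$. Apply Proposition 5(iii), with $t_n=c\sqrt n$ in general and $t_n=n^{1-\zeta/4}$ under (Cr). Under (D), condition on $\xi_{(i)}$ and use (a). ∎

### Proof of Theorem 2

By (9), $c_{1,1}=\mathcal E_1r+h^{(0)}$, evaluated at $(\theta_0,P)$. Put $U=m'(\theta_0,Q)$ and $J=-m''(\theta_0,Q)$. Taylor expansion of $m$ at $\theta_0$ gives
$$r(\theta_0,Q)=-UJ^{-1/2}-\tfrac16m'''(\theta_0,Q)\,U^2J^{-5/2}+O(|U|^3).$$
Since $P\tilde\ell^2=I$ by Proposition 3,
$$\sqrt I\,\mathcal E_1r=-\mathcal E_1m'-\frac{P(\tilde\ell\,m_1'')}{2I}-\frac{m'''}{6I}.$$
Differentiating the $\varepsilon^0$ term of (4) at $r=0$ gives
$$\sqrt I\,h^{(0)}=\frac{r''}{r'}-(\log\rho)'=-\frac{m'''}{3I}-(\log\rho)'.$$
Thus $c_{1,1}=\{\lambda-(\log\rho)'(\theta_0)\}/\sqrt I$.

Proposition 5(i) with $k=2$ gives the coverage expansion. Part (ii), with $s_n=s/n$ and $s$ on either side of $c_{1,1}/\sqrt I$, gives the limit of $nd_{n\alpha}$. ∎

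## 8. Proof of Theorem 3

Take $\mathcal X$ to be the product of $[0,1]$, $\{0,1\}$ and a compact box containing the covariates. Work in a neighbourhood $\{Q:Q(y=1,\Delta=0)>c\}$ of $P$. For $\beta$ in a bounded set, choose $R\ge1$ with $R^{-1}\le e^{\beta^\top z}\le R$.

### Step 1: the fitted nuisance parameter

Let $N_Q(du)=Q(y\in du,\Delta=1)$. For bounded measurable $g$ on $[0,1]$, put $d\eta=e^gdN_Q$ and
$$\mathcal L(\beta,g,Q)=\int\Big\{\Delta g(y)+\Delta\beta^\top z-G(e^{\beta^\top z}\eta(y))-\gamma\Delta G(e^{\beta^\top z}\eta(y-))\Big\}dQ.\tag{11}$$
This is concave in $(\beta,g)$, as observed for proportional odds in [11]. Indeed, $\log\eta(y)$ and $\log\eta(y-)$ are convex in $g$, and $x\mapsto G(e^x)$ is convex and increasing.

The derivative of $\mathcal L$ in $g$, in direction $f$, is $\int f(1-e^g\omega)\,dN_Q$, where
$$\omega(u)=\int\Big\{\frac{1\{u\le y\}}{e^{-\beta^\top z}+\gamma\eta(y)}+\frac{\gamma\Delta\,1\{u<y\}}{e^{-\beta^\top z}+\gamma\eta(y-)}\Big\}dQ.$$
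So any fixed point of $\mathcal T(g):=-\log\omega$ maximizes $\mathcal L(\beta,\cdot,Q)$. Directly from the formula,
$$\frac{c}{R+\eta(1)}\le\omega\le4R,\qquad\|D\mathcal T(g)\|_{\infty\to\infty}\le\frac{R\eta(1)}{1+R\eta(1)}<1.\tag{12}$$

*An a priori bound.* At a fixed point, $dN_Q=\omega\,d\eta$. Put $f(u)=\log(1+\eta(u))$. Then $\int_{[0,y]}f\,d\eta\ge\int_0^{\eta(y)}\log(1+x)\,dx$. Keeping only the first term of $\omega$, we obtain
$$\int\Delta f(y)\,dQ=\int f\omega\,d\eta\ge\int\frac{(1+\eta(y))f(y)-\eta(y)}{R+\eta(y)}\,dQ\ge\int(f(y)-R)\,dQ.$$
Hence $c\log(1+\eta(1))\le2R$. By (12), fixed points are bounded uniformly in $Q$, $\beta$ and $\gamma\in[0,1]$. So are the operators $(\mathrm{Id}-D\mathcal T)^{-1}$ at fixed points.

*Existence and uniqueness.* At $\gamma=0$ the map $\mathcal T$ is constant, so it has a fixed point. The implicit function theorem continues this fixed point in $\gamma$. The uniform bounds allow steps of fixed length, so it exists for all $\gamma\in[0,1]$.

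By (12), $\mathcal T$ is a strict contraction on every ball centred at the fixed point. Thus the fixed point $g(\beta,Q)$ is unique and equals $\lim_i\mathcal T^i(0)$. In particular it is jointly measurable.

*Smoothness.* The map $\mathcal T$ is $C^\infty$ in $(\beta,g,Q)$ for the supremum and total variation norms. Hence $g(\beta,Q)$ is $C^\infty$ too. Differentiate $g=\mathcal T(g)$ repeatedly in $\beta$ and $Q$.

By induction, each derivative has a kernel obtained by applying $(\mathrm{Id}-D\mathcal T)^{-1}$ to a finite sum of products and $Q$-integrals. The factors are earlier kernels and explicit bounded functions that are smooth in the covariates. The inverse is a uniformly convergent Neumann series of integral operators that do not involve the kernel arguments $x_1,\dots,x_j$.

So all kernels are measurable and bounded, with bounded derivatives of all orders in the covariate coordinates. The same then holds for
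$$\bar m(\beta,Q)=\mathcal L(\beta,g(\beta,Q),Q)=\max_g\mathcal L(\beta,g,Q),$$
which is concave in $\beta$.

If $Q$ is finitely supported, removing mass of $\eta$ outside the atoms of $N_Q$ cannot decrease the likelihood. So the weighted log-likelihood, maximized over $\eta$, equals $\bar m(\beta,Q)+\sum_uN_Q\{u\}\log N_Q\{u\}$.

Finally,
$$\bar m_1(\beta,Q;x)=\{\text{the integrand of (11) at }x\}-\Delta.\tag{13}$$
Here the variation of $g$ contributes nothing, by stationarity. The variation of $N_Q$ contributes $-\Delta e^{g(y)}\omega(y)=-\Delta$.

### Step 2: conditions (A1) and (A2)

Let $P_{\beta,\eta}$ denote the model law with the true distribution of $(C^*,Z)$. Suppose $Q=P_{\beta,\eta}$, where $d\eta=e^fd\eta_0$ and $f$ is bounded. Then
$$\frac{dN_Q}{d\eta_0}(u)=e^{f(u)}\,E\big[1\{C^*\ge u\}\,e^{\beta^\top Z}\exp\{-(1+\gamma)G(e^{\beta^\top Z}\eta(u))\}\big].\tag{14}$$
This is bounded away from zero and infinity. So $d\eta=e^{g^*}dN_Q$ with $g^*$ bounded.

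The difference $\mathcal L(\beta,g^*,Q)-\mathcal L(\tilde\beta,g,Q)$ is the Kullback–Leibler divergence $\mathrm{KL}(Q\,\|\,P_{\tilde\beta,e^gN_Q})$. Hence $\beta$ maximizes $\bar m(\cdot,Q)$, and the nuisance parameter fitted at $\beta$ is $\eta$. In words, *a model law is fitted by itself*.

At $P$, the score in the direction $(v,f)$ of $(\beta,g)$ is
$$s_{v,f}=\Delta\{f(y)+v^\top z\}-(1+\gamma\Delta)\,\frac{v^\top z\,\eta_0(y)+\int_0^yf\,d\eta_0}{e^{-\beta_0^\top z}+\gamma\eta_0(y)}.\tag{15}$$
By the information identity, the Hessian of $\mathcal L(\cdot,\cdot,P)$ at its maximum is minus the covariance form of these scores. Therefore
$$-v^\top\partial_\beta^2\bar m(\beta_0,P)\,v=Ps_{v,f}^2,\qquad f=\partial_\beta g(\beta_0,P)\,v.$$
If this is zero, then (15) on $\{y=1,\Delta=0\}$ forces $v^\top Z$ to be constant. Hence $v=0$, and the Hessian of $\bar m$ is negative definite.

Let $m(\theta,Q)$ be the maximum of $\bar m$ over $\beta_{-1}=(\beta_2,\dots,\beta_p)$. The implicit function theorem gives a smooth stationary point near $(\theta_0,P)$. By concavity it is the global maximum. This proves (A1) and the differentiability required in (D).

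For small $d$ we have $m(\theta_0\pm d,P)<m(\theta_0,P)$. These inequalities persist at $\mathbb P_n$ w.o.p., with a fixed gap. Concavity of $\log pl_n$ then gives (A2).

### Step 3: condition (A3)

Parametrize the nuisance parameters by $\pi=(\beta_{-1},f)\in\mathbb R^{p-1}\times L^\infty(\eta_0)$, where $d\eta=e^fd\eta_0$. Let $\pi_0$ be the true value. Let $\Gamma(\theta,\pi)$ be the nuisance parameter fitted to the law $P_{\theta,\pi}$ under the constraint $\beta_1=\theta_0$.

The law $P_{\theta,\pi}$ is $C^1$ in total variation. So $\Gamma$ is $C^1$ near $(\theta_0,\pi_0)$, by Steps 1 and 2 and formula (14). By Step 2, $\Gamma(\theta_0,\pi)=\pi$.

The implicit function theorem now gives a continuous curve $\pi(\theta)$ through $\pi_0$ with $\Gamma(\theta,\pi(\theta))=\pi_0$. The law $Q=P_{\theta,\pi(\theta)}$ has $\vartheta(Q)=\theta$. Its unconstrained fit is $Q$, and its constrained fit is $P$. By (13) and stationarity in $\beta_{-1}$,
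$$m_1(\theta,Q;\cdot)-m_1(\theta_0,Q;\cdot)=\log\frac{dQ}{dP}.$$
Letting $\theta\to\theta_0$ proves (A3).

### Step 4: condition (Cr)

By (13), $\tilde\ell=s_{v,f}$, where $(v,f)$ is the $\theta$-derivative of the fitted $(\beta,g)$. In particular $v_1=1$. Differentiating the stationarity equation for $g$ shows that $\tilde\ell$ is orthogonal to the nuisance score $s_{0,1}$.

We have $f=-\dot\omega/\omega$, where the dot is the total $\theta$-derivative. Both $\omega$ and $\dot\omega$ are integrals of $1\{u\le y\}$ and $1\{u<y\}$ against finite signed measures. So $f$ has bounded variation.

Change time to $t=\eta_0(y)\in[0,\Lambda]$, and regard $f$ as a function of $t$ through the generalized inverse of $\eta_0$. Then
$$\tilde\ell=\Delta\{f(t)+v^\top z\}-(1+\gamma\Delta)S(t,z),\qquad S(t,z)=\frac{t\,v^\top z+\int_0^tf}{e^{-\beta_0^\top z}+\gamma t}.$$
On $\{\Delta=1\}$ the law of $(t,Z)$ is equivalent to the product of Lebesgue measure and the law of $Z$.

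Lebesgue measure, restricted to the set where a function has a nonzero derivative, has an absolutely continuous image under that function. So (Cr) holds unless
$$f'(t)=(1+\gamma)\,\partial_tS(t,z)\quad\text{for almost all }(t,z).\tag{16}$$

Suppose (16) holds. Since $S$ is absolutely continuous in $t$ and $S(0,z)=0$, it does not depend on $z$. Comparing two values of $z$ with different $v^\top z$ gives $S=bt$ for a constant $b\ne0$. It follows that
$$f(t)+v^\top z=be^{-\beta_0^\top z}+2b\gamma t\quad\text{almost everywhere}.$$
Then (16) reads $2b\gamma=(1+\gamma)b$. So $\gamma=1$ and $\tilde\ell=b\{\Delta e^{-\beta_0^\top z}-(1-\Delta)t\}$.

Put $x=t/(e^{-\beta_0^\top z}+t)$, so that $s_{0,1}=\Delta-(1+\Delta)x$. Given $(C^*,Z)$, the value of $x$ at the failure time is uniform below its value $x_C$ at the censoring time. Hence
$$E(\tilde\ell\,s_{0,1}\mid C^*,Z)=be^{-\beta_0^\top Z}\Big\{\int_0^{x_C}(1-2x)\,dx+x_C^2\Big\}=be^{-\beta_0^\top Z}x_C .$$
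This has nonzero mean, which contradicts orthogonality. So (Cr) holds, and part (a) is proved.

### Step 5: condition (D)

On $\{y=1,\Delta=0\}$,
$$\tilde\ell=-\frac{\Lambda v^\top z+\int_0^\Lambda f}{e^{-\beta_0^\top z}+\gamma\Lambda},$$
which is analytic in $z_j$. It is nonconstant in $z_j$ if $v_j\neq0$, and this includes the case $j=1$. If $v_j=0$ and $\beta_{0j}\ne0$, it is nonconstant whenever the numerator is nonzero. That event has positive probability, because $v^\top Z$ is not constant.

So, for a set of the other covariates of positive probability, there is an interval on which both $|\partial_{z_j}\tilde\ell|$ and the conditional density of $Z_j$ are bounded away from zero. We may take the endpoints and the lower bound to be rational. By countability, one choice works on a set of positive probability. The probability of surviving to time 1 is bounded below. This gives (D) with $u=z_j$, and proves (b).

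### Step 6: the constant in (c)

Here $m'(0,\mathbb P_n)$ is the normalized partial likelihood score. It has mean zero, because the covariates are independent of $(Y,\Delta)$. So $\mathcal E_1m'=0$.

The quantities $-m''(0,Q)$ and $-m'''(0,Q)$ are the integrals against $N_Q$ of the variance and third central moment of $z$ in the risk set. Put $t=\eta_0(y)$ and $\tilde z=z-EZ$. Then
$$I=\sigma^2(1-e^{-\Lambda}),\qquad m'''=-\mu_3(1-e^{-\Lambda}),$$
$$\tilde\ell=\tilde z(\Delta-t),\qquad -m_1''=\Delta\sigma^2+(\tilde z^2-\sigma^2)t.$$
The variable $t$ is a standard exponential censored at $\Lambda$. Therefore
$$P(\tilde\ell\,m_1'')=\mu_3\,E\{(t-\Delta)t\}=\mu_3(1-e^{-\Lambda}-\Lambda e^{-\Lambda}).$$
Substituting in the definition of $\lambda$ proves (c). ∎
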